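\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vz}{\mathbf{0}}
\DeclareMathOperator{\Hol}{Hol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}

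\title[Equivalences for Bergman projectors]{A short proof of the equivalence theorem for Bergman projectors on homogeneous Siegel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calzi and Peloso showed that, on a homogeneous Siegel domain, the continuity of a weighted Bergman projector on mixed-norm spaces is equivalent to statements on boundary values, duality and atomic decomposition. We give a short proof of their theorem for all $p,q\in[1,\infty]$. Each condition is compared with a single norm inequality, and all the surjectivity statements come from one explicit right inverse of the projector. The proof also provides continuous linear coefficient maps for the atomic decompositions.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Bergman projectors $P_{\vs'}$ of a homogeneous Siegel domain $D$, acting on the mixed-norm spaces $L^{p,q}_{\vs}$. Calzi and Peloso \cite[Theorem 4.5 and Corollary 4.7]{CP2} proved that their continuity can be expressed equivalently through boundary values, duality, or atomic decomposition. We give a simpler proof of both statements, with the same hypotheses and all the endpoint exponents. The definitions are collected in Section~\ref{sec:2}.

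The upper half-plane is a useful guide. There, a function in the Bergman space $A^{p,q}_s$, $s>0$, has a boundary value $u$ in the Besov space $\dot B^{-s}_{p,q}(\R)$, and every element of this space with spectrum in $[0,\infty)$ arises in this way \cite{RT}. Split $u$ into dyadic pieces, and place the piece with frequencies near $2^{-k}$ on a horizontal strip at height about $2^k$. The function so obtained is not holomorphic, but its $L^{p,q}_s$ norm is a Besov norm of $u$. If the pieces are correctly normalized, its Bergman projection is the holomorphic extension of $u$.

In higher rank, the holomorphic extensions of the Besov space form a space $\widetilde A^{p,q}_{\vs}$ which may be strictly larger than $A^{p,q}_{\vs}$. The construction just described still works, and gives an operator $Q\colon\widetilde A^{p,q}_{\vs}\to L^{p,q}_{\vs}$. Our proof has three steps.
\begin{itemize}
\item The Bergman kernels represent the point evaluations for the Besov duality. Hence $P_{\vs'}$ and the atomic synthesis operator are transposes of restriction maps.
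\item Whenever $P_{\vs'}$ is continuous, $Q$ is a right inverse of it.
\item A holomorphic function is close to the step function built from its values on a fine lattice. Two geometric series then connect the continuous and the discrete statements.
\end{itemize}

For tube domains over symmetric cones, the link between projectors and Besov boundary values was developed by B\'ekoll\'e, Bonami, Garrig\'os and Ricci \cite{BBGR} and by Debertol \cite{De}. The equivalence with duality appears in \cite{BBGRS}, and atomic decomposition is derived from duality in \cite{Notes}. The general theory is in the memoir \cite{CP1}, and \cite{CP3} adapts the arguments of \cite{CP1,CP2} to a second scale of spaces. As in all these works, transposition is our basic tool. The operator $Q$ is a variant of the classical realization of a Besov space as a retract of $\ell^q(L^p)$ \cite{Pe}. Matching a ball in the dual cone with a ball of heights is an idea from \cite{BBGR}; see also the continuous Besov norms of \cite{De} and the wavelet decompositions of \cite{Ch}. Discretization by oscillation estimates and a Neumann series goes back to Coifman and Rochberg \cite{CR} and to coorbit theory \cite{Gr}. In the latter setting, \cite{DDD} shows that stable decompositions force the reproducing kernel to act boundedly.

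The proof in \cite{CP2} relies on several further results of \cite{CP1}: the sampling theorem (Theorem 3.22), Kor\'anyi's lemma (Theorem 2.47), the identity $A^{p,q}_{\vs}=\widetilde A^{p,q}_{\vs}$ for large $\vs$ (Corollary 5.11), the action of Riemann--Liouville operators on kernels and on $\widetilde A^{p,q}_{\vs}$ (Propositions 2.29 and 5.13), and Propositions 3.13, 5.12 and Lemma 5.15. It also needs a weak approximation scheme and an ultrafilter argument \cite[Lemma 4.2 and Propositions 4.1, 4.4, 4.6]{CP2}. None of these is used below. Beyond the basic structure of $D$, we quote only the facts (B1)--(B3) of Section~\ref{sec:2}. They are also used in \cite{CP2}, and they hold whether or not the projector is continuous.

Section~\ref{sec:2} fixes the notation, Section~\ref{sec:3} proves the main theorem, and Section~\ref{sec:4} deduces the characterization of the continuity of $P_{\vs'}$ on $L^{p,q}_{\vs}$.

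\section{Preliminaries}\label{sec:2}

The material of this section is taken from \cite{CP1}. Exponents $p,q$ always lie in $[1,\infty]$, and $p',q'$ are their conjugates. For vectors in $\R^r$, the symbols $\succ$ and $\geq$ denote strict and weak inequality in every coordinate.

\subsection{Homogeneous Siegel Domains}
Let $E$ and $F$ be finite-dimensional spaces, complex and real respectively. Let $\Omega\subseteq F$ be an open convex cone containing no line, with open dual cone $\Omega'$. Let $\Phi\colon E\times E\to F_\C$ be hermitian, with $\Phi(\zeta,\zeta)\in\overline\Omega\setminus\{0\}$ for $\zeta\ne0$. Suppose that a triangular group $T_+\subseteq GL(F)$ acts simply transitively on $\Omega$, and that for each $\tau\in T_+$ some $A\in GL(E)$ satisfies $\tau\Phi=\Phi\circ(A\times A)$. The associated domain is
\[
D=\{(\zeta,z)\in E\times F_\C:\rho(\zeta,z)\coloneqq\operatorname{Im}z-\Phi(\zeta,\zeta)\in\Omega\}.
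\]

The positive characters of $T_+$ are written $\Delta^{\va}$, $\va\in\R^r$, with the normalization of \cite{CP1}. The group $T_+$ acts on $\Omega'$ on the right, by transposition. Given base points $e_\Omega,e_{\Omega'}$, we put $\Delta_\Omega^{\va}(\tau\cdot e_\Omega)=\Delta^{\va}_{\Omega'}(e_{\Omega'}\cdot\tau)=\Delta^{\va}(\tau)$. We use the structure vectors $\vb,\vd,\vm,\vm'\in\R^r$ of \cite{CP1}, where $\vm,\vm'\geq\vz$. The measure $\dd\nu_\Omega=\Delta_\Omega^{\vd}(h)\,\dd h$ is $T_+$-invariant, and
\begin{equation}\label{eq:laplace}
\int_\Omega\ee^{-\langle\lambda,h\rangle}\Delta^{\va}_\Omega(h)\,\dd\nu_\Omega(h)=\Gamma_\Omega(\va)\Delta_{\Omega'}^{-\va}(\lambda)\qquad(\lambda\in\Omega',\ \va\succ\tfrac12\vm).
\end{equation}

Let $\Nc=E\times F$, with product $(\zeta,y)(\zeta',y')=(\zeta+\zeta',y+y'+2\operatorname{Im}\Phi(\zeta,\zeta'))$ and Lebesgue measure as its two-sided Haar measure. We identify $\Nc\times\Omega$ with $D$ through $((\zeta,y),h)\mapsto(\zeta,y+i\Phi(\zeta,\zeta)+ih)$, and write $f_h(x)=f(x,h)$. The left translations of $\Nc$ and the pairs $(A,\tau)$ generate a transitive group $G$ of affine biholomorphisms of $D$. Its elements have the form $(x,h)\mapsto(x_0\beta(x),\tau\cdot h)$, where the automorphism $\beta$ of $\Nc$ multiplies Haar measure by $\Delta^{-\vb-\vd}(\tau)$. Thus $\dd\nu_D=\Delta_\Omega^{\vb+\vd}(h)\,\dd x\,\dd\nu_\Omega(h)$ is $G$-invariant.

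\subsection{Lattices}
Fix a complete Riemannian distance $d$ on $D$ which is invariant under affine automorphisms. Let $d_\Omega$ be the quotient distance on $\Omega$; it is $T_+$-invariant, and $\rho$ does not increase distances. Balls are denoted by $B$ and $B_\Omega$. By homogeneity, $\Delta^{\va}_\Omega(h)$ and $\Delta^{\va}_\Omega(h')$ are comparable when $d_\Omega(h,h')$ is bounded.

For $\delta>0$ and $R>1$, a family of points is a \emph{$(\delta,R)$-lattice} if its balls of radius $\delta$ are disjoint and its balls of radius $R\delta$ cover the space. A lattice $(z_{j,k})$ on $D$ must in addition satisfy $\rho(z_{j,k})=h_k$, where $(h_k)$ is a $(\delta,R)$-lattice on $\Omega$. There are $(\delta,4)$-lattices on $D$ for every $\delta>0$. By comparison of volumes, the balls of any fixed radius around the points of a lattice have bounded overlap.

The norm of $\ell^{p,q}$ is $\norm{\norm{\alpha_{j,k}}_{\ell^p_j}}_{\ell^q_k}$, and $\ell^{p,q}_0$ is the closure of the finitely supported families.

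\subsection{Bergman Spaces}
The space $L^{p,q}_{\va}$ consists of the measurable functions $\xi$ on $D$ with finite norm
\[
\norm[\big]{h\mapsto\Delta_\Omega^{\va}(h)\norm{\xi_h}_{L^p(\Nc)}}_{L^q(\nu_\Omega)},
\]
and $L^{p,q}_{\va,0}$ is the closure of $C_c(D)$. Their holomorphic elements form the Banach spaces $A^{p,q}_{\va}$ and $A^{p,q}_{\va,0}$. For $\vs'\prec\vb+\vd-\frac12\vm$, put $\dd\mu=(\Delta_\Omega^{-\vs'}\circ\rho)\,\dd\nu_D$. The space $\Hol(D)\cap L^2(\mu)=A^{2,2}_{(\vb+\vd-\vs')/2}$ has reproducing kernel
\[
K_{(\zeta',z')}(\zeta,z)=c_{\vs'}\,\Delta_\Omega^{\vs'}\Big(\frac{z-\overline{z'}}{2i}-\Phi(\zeta,\zeta')\Big),\qquad c_{\vs'}\neq0
\]
\cite[Proposition 3.11]{CP1}. Whenever the integrals converge absolutely, we write
\[
(\xi\mid\xi')=\int_D\xi\,\overline{\xi'}\,\dd\mu,\qquad P_{\vs'}\xi(w)=(\xi\mid K_w).
\]

\subsection{Besov Spaces}
For $\theta\in C_c^\infty(\Omega')$ define
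\[
\check\theta(\zeta,y)=c\int_{\Omega'}\theta(\lambda)\ee^{i\langle\lambda,y\rangle-\langle\lambda,\Phi(\zeta,\zeta)\rangle}\Delta_{\Omega'}^{-\vb}(\lambda)\,\dd\lambda .
\]
For the appropriate $c>0$, the map $\theta\mapsto\check\theta$ is a continuous $*$-homomorphism into the convolution algebra of Schwartz functions on $\Nc$ \cite[\S4.1]{CP1}. Let $\Sc=\Sc_{\Omega,L}(\Nc)$ be the space of Schwartz functions $\phi$ such that $\phi=\phi*\check\chi$ for some $\chi\in C_c^\infty(\Omega')$, with its inductive limit topology. Let $\Sc'$ be its antidual.

For $\theta\in C^\infty(\Omega')$ we set $\theta(\partial)\phi=\phi*(\theta\chi)^\vee$. This does not depend on $\chi$, and is multiplicative and continuous in $\theta$. It extends to $\Sc'$ by $\langle\theta(\partial)u\mid\phi\rangle=\langle u\mid\overline\theta(\partial)\phi\rangle$. If $\theta$ has compact support, then $\theta(\partial)u$ is the smooth function $u*\check\theta$.

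Take a lattice $(\tau_k\cdot e_\Omega)$ on $\Omega$; the corresponding lattice on $\Omega'$ is $(e_{\Omega'}\cdot\tau_k^{-1})$. Call $(\theta_k)$ \emph{admissible} if $\theta_k(\lambda)=\varphi_k(\lambda\cdot\tau_k)$ for a bounded family of non-negative $\varphi_k\in C_c^\infty(\Omega')$, and $\inf_{\Omega'}\sum_k\theta_k>0$. One can arrange that $\sum_k\theta_k=1$, or that $\sum_k\theta_k^2=1$. The space $B^{\va}_{p,q}$ consists of the $u\in\Sc'$ with finite norm
\begin{equation}\label{eq:besov}
\norm[\big]{\Delta^{-\va}(\tau_k)\norm{\theta_k(\partial)u}_{L^p(\Nc)}}_{\ell^q_k},
\end{equation}
and $\mathring B^{\va}_{p,q}$ is the closure of $\Sc$ in it. The first fact we quote is \cite[Lemma 4.14, Proposition 4.20 and Theorem 4.23]{CP1}.

\begin{itemize}
\item[(B1)] These are Banach spaces, and all admissible families give equivalent norms. If $\sum_k\theta_k^2=1$, then $\langle u\mid v\rangle=\sum_k\int_\Nc\theta_k(\partial)u\;\overline{\theta_k(\partial)v}$ is a continuous form on $B^{\va}_{p,q}\times B^{-\va}_{p',q'}$. It extends the pairing with $\Sc$ and identifies $B^{-\va}_{p',q'}$ antilinearly with the dual of $\mathring B^{\va}_{p,q}$.
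\end{itemize}

Multiplying all the $\varphi_k$ by one strictly positive smooth function preserves admissibility. Taking this function to be $\Delta_{\Omega'}^{\va'}$, we see that
\begin{equation}\label{eq:lift}
\Delta_{\Omega'}^{\va'}(\partial)\text{ maps }B^{\va}_{p,q}\text{ isomorphically onto }B^{\va-\va'}_{p,q},\text{ and }\mathring B^{\va}_{p,q}\text{ onto }\mathring B^{\va-\va'}_{p,q}.
\end{equation}
This operator is symmetric for the form in (B1), as one checks term by term.

\subsection{An Extension Operator}
Put $e_h(\lambda)=\ee^{-\langle\lambda,h\rangle}$. The boundary value of the Cauchy--Szeg\H o kernel at $(x,h)\in D$ is $\sigma_{(x,h)}=\check e_h(x^{-1}\,\cdot\,)$. Assume that $\va\succ\frac1p(\vb+\vd)+\frac1{2q'}\vm'$. The other two facts we quote are \cite[Lemma 5.1 and Theorem 5.2]{CP1} and \cite[Propositions 3.5 and 5.4]{CP1}.

\begin{itemize}
\item[(B2)] We have $\sigma_w\in\mathring B^{\va}_{p',q'}$ for all $w\in D$, and $\Ec u(w)=\langle u\mid\sigma_w\rangle$ defines a continuous injection $\Ec\colon B^{-\va}_{p,q}\to A^{\infty,\infty}_{\va-(\vb+\vd)/p}$.
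\end{itemize}
Set $\widetilde A^{p,q}_{\va}=\Ec(B^{-\va}_{p,q})$ and $\widetilde A^{p,q}_{\va,0}=\Ec(\mathring B^{-\va}_{p,q})$, with the transported norms, and $\Dc=\Ec(\Sc)$.
\begin{itemize}
\item[(B3)] We have $A^{p,q}_{\va}\subseteq\widetilde A^{p,q}_{\va}$ and $A^{p,q}_{\va,0}\subseteq\widetilde A^{p,q}_{\va,0}$. The space $A^{p,q}_{\va,0}$ is non-zero if and only if $\va\succ\frac1{2q}\vm$. The space $A^{p,q}_{\va}$ is non-zero if and only if $\va\succ\frac1{2q}\vm$, or $q=\infty$ and $\va\geq\vz$. Each of the two, when non-zero, contains $\Dc$.
\end{itemize}
The main theorem uses only the first inclusion of (B3). All these spaces embed continuously in $\Hol(D)$, so any inclusion between them is continuous by the closed graph theorem.

For $\phi\in\Sc$ we have $\int_\Nc\phi(x)\sigma_{(x,h)}\,\dd x=\phi*\check e_h=e_h(\partial)\phi$, as a Bochner integral in $\mathring B^{\va}_{p',q'}$. Hence
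\begin{equation}\label{eq:slices}
(\Ec u)_h=e_h(\partial)u\quad\text{in }\Sc'.
\end{equation}
For $u\in\Sc$ this is an equality of Schwartz functions.

\section{Equivalences}\label{sec:3}

From now on we fix $p,q\in[1,\infty]$ and $\vs,\vs'\in\R^r$, put $\vt=\vb+\vd-\vs-\vs'$, and assume that
\begin{equation}\label{eq:hyp}
\vs\succ\tfrac1p(\vb+\vd)+\tfrac1{2q'}\vm',\qquad \vt\succ\tfrac1{p'}(\vb+\vd)+\tfrac1{2q}\vm',\qquad \vs+\vt\succ\tfrac12\vm .
\end{equation}
These are the three hypotheses of \cite[Theorem 4.5]{CP2}, rewritten to show their symmetry in the triples $(p,q,\vs)$ and $(p',q',\vt)$. We abbreviate
\[
P=P_{\vs'},\qquad X=L^{p,q}_{\vs},\qquad Y=L^{p',q'}_{\vt},\qquad W=\widetilde A^{p,q}_{\vs},\qquad Z=\widetilde A^{p',q'}_{\vt},
\]
and write $X_0,W_0,Z_0$ for the corresponding spaces with subscript $0$. Since $\dd\mu=\Delta_\Omega^{\vs+\vt}(h)\,\dd x\,\dd\nu_\Omega(h)$, H\"older's inequality gives $\abs{(\xi\mid g)}\le\norm\xi_X\norm g_Y$. Its converse \cite{BP}, after truncation and smoothing of $\xi$, gives
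\begin{equation}\label{eq:holder}
\norm g_Y=\sup\{\abs{(\xi\mid g)}:\xi\in C_c(D),\ \norm\xi_X\le1\}\in[0,\infty]\qquad(g\in C(D)).
\end{equation}

To a lattice $(z_{j,k})$ on $D$ we attach the weights $a_k=\Delta_\Omega^{\vt-(\vb+\vd)/p'}(h_k)=\Delta_\Omega^{(\vb+\vd)/p-\vs-\vs'}(h_k)$ and the synthesis and sampling operators
\[
\Psi\alpha=\sum_{j,k}\alpha_{j,k}\,a_kK_{z_{j,k}},\qquad Sg=\big(a_k\,g(z_{j,k})\big)_{j,k}.
\]

\begin{deff}
Call a lattice \emph{good} if the series $\Psi\alpha$ converges locally uniformly for every $\alpha\in\ell^{p,q}$ and $\Psi\colon\ell^{p,q}\to W$ is continuous. \emph{Weak property} $(\widetilde L)$ means that there are good $(\delta,4)$-lattices with $\delta$ arbitrarily small. \emph{Strong property} $(\widetilde L')$ means that every lattice is good, and that for each $R_0>1$ there is $\delta_0>0$ such that $\Psi$ is onto for every $(\delta,R)$-lattice with $\delta\le\delta_0$ and $R\le R_0$.

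Properties $(\widetilde L)_0$ and $(\widetilde L')_0$ are obtained by using $\ell^{p,q}_0$ and $W_0$ instead. Dropping the tilde means replacing $W$ and $W_0$ by $A^{p,q}_{\vs}$ and $A^{p,q}_{\vs,0}$.
\end{deff}

The following is \cite[Theorem 4.5]{CP2}, together with an additional assertion on right inverses.

\begin{teo}\label{teo:main}
Under the assumptions \eqref{eq:hyp}, the conditions below are equivalent:
\begin{enumerate}
\item[(1)] $A^{p',q'}_{\vt}=Z$;
\item[(2)] $P$ extends from $C_c(D)$ to a continuous map of $X_0$ onto $W_0$;
\item[(3)] the integrals $P\xi(w)=(\xi\mid K_w)$ define a continuous map of $X$ onto $W$;
\item[(3$'$)] $P$ extends from $C_c(D)$ to a continuous map of $X_0$ into $W$;
\item[(4)] the form $(\,\cdot\mid\cdot\,)$ on $\Dc\times\Dc$, extended to a continuous form on $W_0\times Z$ which is weak-$*$ continuous in the second variable, induces an antilinear isomorphism of $A^{p',q'}_{\vt}$ onto $W_0'$;
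\item[(5)] strong property $(\widetilde L')_0$ holds;
\item[(5$'$)] weak property $(\widetilde L)_0$ holds;
\item[(6)] strong property $(\widetilde L')$ holds;
\item[(6$'$)] weak property $(\widetilde L)$ holds.
\end{enumerate}
When they hold, the surjections in \textup{(2), (3), (5)} and \textup{(6)} have continuous linear right inverses.
\end{teo}

The proof rests on three lemmas, one for each step listed in the introduction. Let
\[
\omega=\int_\Omega e_{2h}\,\Delta_\Omega^{\vs+\vt}(h)\,\dd\nu_\Omega(h).
\]
By \eqref{eq:laplace}, the integral converges in $C^\infty(\Omega')$ to a positive multiple of $\Delta_{\Omega'}^{-\vs-\vt}$. Define
\[
[\Ec u\mid\Ec v]=\langle\omega(\partial)u\mid v\rangle=\langle u\mid\omega(\partial)v\rangle\qquad(u\in B^{-\vs}_{p,q},\ v\in B^{-\vt}_{p',q'}).
\]
By (B1) and \eqref{eq:lift}, this is a continuous form on $W\times Z$ which \emph{identifies $Z$ antilinearly with the dual of $W_0$, and $W$ with the antidual of $Z_0$}. Part (a) of the next lemma shows that its restriction to $W_0\times Z$ is the extension meant in (4).

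\begin{lem}\label{lem:dual}
Let $f\in W$ and $g\in Z$.
\begin{enumerate}
\item[(a)] $\Dc\subseteq L^2(\mu)$. If $f$ or $g$ lies in $\Dc$ and $f\overline g\in L^1(\mu)$, then $(f\mid g)=[f\mid g]$.
\item[(b)] The map $w\mapsto K_w$ is continuous into $W_0$ and into $Z_0$, and
\[
[f\mid K_w]=f(w),\qquad[K_w\mid g]=\overline{g(w)}.
\]
\item[(c)] If $\xi\in C_c(D)$, then $P\xi\in W_0$ and $[P\xi\mid g]=(\xi\mid g)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By symmetry, let $f=\Ec\phi$ with $\phi\in\Sc$, and $g=\Ec v$. By \eqref{eq:slices}, $\int_\Nc f_h\overline{g_h}=\langle e_{2h}(\partial)\phi\mid v\rangle$. Integration against $\Delta_\Omega^{\vs+\vt}\,\dd\nu_\Omega$ gives $\langle\omega(\partial)\phi\mid v\rangle=[f\mid g]$. Apply Tonelli's theorem with $g=f$ for the first claim, and Fubini's theorem for the second.

(b) Put $k_w=\Ec\big((1/\omega)(\partial)\sigma_w\big)$. By (B2) and \eqref{eq:lift}, $k_w\in W_0\cap Z_0$. The two formulae hold with $k_w$ in place of $K_w$, by the definition of $\Ec$.

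The function $k_w$ depends on the indices only through $\vs+\vt$. To identify it, we may therefore take $p=q=2$ and replace both $\vs$ and $\vt$ by their mean, which preserves \eqref{eq:hyp}. Then $W=W_0=Z$. By (a) and the density of $\Dc$, we have $W\subseteq L^2(\mu)$ and $[\,\cdot\mid\cdot\,]=(\,\cdot\mid\cdot\,)$ on $W$. By (B3), $W=\Hol(D)\cap L^2(\mu)$. So $k_w$ is the reproducing kernel $K_w$.

Returning to general indices, $\norm{K_w-K_{w'}}_W\le C\sup_{\norm g_Z\le1}\abs{g(w)-g(w')}$. The unit ball of $Z$ is locally bounded by (B2), hence equicontinuous. This gives continuity into $W_0$, and the case of $Z_0$ is symmetric.

(c) By (b), $P\xi=\int_D\xi(w)K_w\,\dd\mu(w)$ is a Bochner integral in $W_0$. Pair it with $g$.
\end{proof}

\begin{lem}\label{lem:Q}
There is a continuous linear map $Q\colon W\to X$ with $Q(W_0)\subseteq X_0$ such that
\[
(Qf\mid g)=[f\mid g]
\]
whenever $f\in W$, $g\in\Dc$ and $(Qf)\,\overline g\in L^1(\mu)$. If $f\in\Dc$, then $Qf$ is a finite sum of products of a Schwartz function on $\Nc$ and an element of $C_c(\Omega)$.
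\end{lem}

\begin{proof}
Take an admissible family $\theta_k=\varphi_k(\,\cdot\,\tau_k)$ with $\sum_k\theta_k=1$. Choose a non-zero $\eta\ge0$ in $C_c(\Omega)$, supported so close to $e_\Omega$ that the functions $\eta_k(h)=\eta(\tau_k^{-1}\cdot h)$ have disjoint supports. The function $\gamma=\int_\Omega e_h\,\eta(h)\Delta_\Omega^{\vs+\vt}(h)\,\dd\nu_\Omega(h)$ is smooth and strictly positive on $\Omega'$. So the family $\theta'_k=(\varphi_k\omega/\gamma)(\,\cdot\,\tau_k)$ is admissible. For $f=\Ec u$ define
\[
(Qf)_h=\sum_k\eta_k(h)\,\theta'_k(\partial)u .
\]
Since the supports are disjoint,
\[
\norm{Qf}_X=\norm{\eta\Delta_\Omega^{\vs}}_{L^q(\nu_\Omega)}\,\norm[\big]{\Delta^{\vs}(\tau_k)\norm{\theta'_k(\partial)u}_{L^p(\Nc)}}_{\ell^q_k},
\]
which is one of the norms \eqref{eq:besov} of $u$ in $B^{-\vs}_{p,q}$. For $u\in\Sc$ only finitely many terms are non-zero. This gives the last assertion and, by density, $Q(W_0)\subseteq X_0$.

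Substituting $\tau_k\cdot h$ for $h$ and using the homogeneity of $\omega$, we find
\[
\theta_k'\int_\Omega e_h\,\eta_k(h)\Delta_\Omega^{\vs+\vt}(h)\,\dd\nu_\Omega(h)=\theta_k'\,\Delta^{\vs+\vt}(\tau_k)\,\gamma(\,\cdot\,\tau_k)=\theta_k\,\omega .
\]
Hence, for $g=\Ec\phi$ with $\phi\in\Sc$, Fubini's theorem and \eqref{eq:slices} give
\[
(Qf\mid g)=\sum_k\langle u\mid(\theta_k\omega)(\partial)\phi\rangle=\langle u\mid\omega(\partial)\phi\rangle=[f\mid g].\qedhere
\]
\end{proof}

For $\kappa>0$ put $M_\kappa\xi(z)=\int_{B(z,\kappa)}\abs\xi\,\dd\nu_D$. Given a $(\delta,R)$-lattice on $D$, choose a Borel partition $(U_{j,k})$ of $D$ with $B(z_{j,k},\delta)\subseteq U_{j,k}\subseteq B(z_{j,k},R\delta)$, and set
\[
J\alpha=\sum_{j,k}a_k^{-1}\alpha_{j,k}\chi_{U_{j,k}},\qquad g^\sharp=JSg=\sum_{j,k}g(z_{j,k})\chi_{U_{j,k}}.
\]

\begin{lem}\label{lem:step}
The following hold.
\begin{enumerate}
\item[(a)] $M_\kappa$ is bounded on $L^{p,q}_{\va}$ for all $p,q\in[1,\infty]$ and $\va\in\R^r$.
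\item[(b)] $\norm{J\alpha}_Y$ and $\norm\alpha_{\ell^{p',q'}}$ are comparable, with constants depending on the lattice.
\item[(c)] If $g\in\Hol(D)$ and $d(z,w)\le\kappa$, then $\abs{g(z)-g(w)}\le C_\kappa\,d(z,w)M_{\kappa+1}g(z)$. In particular, for every $(\delta,R)$-lattice with $R\delta\le\kappa$,
\begin{equation}\label{eq:osc}
\abs{g-g^\sharp}\le C_\kappa R\delta\,M_{\kappa+1}g .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The slice $\{x\in\Nc:(x,h)\in B(z,\kappa)\}$ is empty unless $d_\Omega(h,\rho(z))<\kappa$, and
\begin{equation}\label{eq:slice}
\abs[\big]{\{x\in\Nc:(x,h)\in B(z,\kappa)\}}\le C\Delta_\Omega^{-\vb-\vd}(h),
\end{equation}
with $C$ depending on $\kappa$. Indeed, this holds for one point $z$ because balls are relatively compact, and both sides scale in the same way under $G$.

(a) Write $M_\kappa\xi(x,h)$ as the integral of $\abs{\xi(xy,h')}$ over $(y,h')\in B((0,h),\kappa)$. Minkowski's inequality, the right invariance of Haar measure and \eqref{eq:slice} give
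\[
\Delta_\Omega^{\va}(h)\norm{(M_\kappa\xi)_h}_{L^p}\le C\int_{B_\Omega(h,\kappa)}\Delta_\Omega^{\va}(h')\norm{\xi_{h'}}_{L^p}\,\dd\nu_\Omega(h').
\]
All balls of radius $\kappa$ in $\Omega$ have the same measure, so Schur's test applies.

(b) By \eqref{eq:slice} and the disjointness of the $U_{j,k}$,
\[
\Delta_\Omega^{\vt}(h)\norm{(J\alpha)_h}_{L^{p'}}\le C\sum_k\norm{\alpha_{j,k}}_{\ell_j^{p'}}\,\chi_{B_\Omega(h_k,R\delta)}(h).
\]
Bounded overlap yields $\norm{J\alpha}_Y\le C\norm\alpha_{\ell^{p',q'}}$. Likewise, the operator $\widetilde J$ defined with the weights $\tilde a_k=\Delta_\Omega^{\vs-(\vb+\vd)/p}(h_k)$ maps $\ell^{p,q}$ continuously into $X$. Since $a_k\tilde a_k=\Delta_\Omega^{-\vs'}(h_k)\le C\mu(U_{j,k})$, we have
\[
\sum_{j,k}\abs{\alpha'_{j,k}\alpha_{j,k}}\le C\int_D\abs{\widetilde J\alpha'}\,\abs{J\alpha}\,\dd\mu\le C\norm{\alpha'}_{\ell^{p,q}}\norm{J\alpha}_Y
\]
for every $\alpha'\in\ell^{p,q}$. This is the reverse inequality.

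(c) By $G$-invariance we may fix $z$. Cauchy's estimates bound the gradient of $g$ on $\overline B(z,\kappa)$ by $C_\kappa M_{\kappa+1}g(z)$. Integrate along a minimizing geodesic from $z$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
We compare every condition with the inequality
\begin{equation}\tag{$*$}\label{eq:star}
\norm g_Y\le C\norm g_Z\qquad\text{for all }g\in Z .
\end{equation}
Since $A^{p',q'}_{\vt}\subseteq Z$, condition (1) is equivalent to \eqref{eq:star}. Since $[\,\cdot\mid\cdot\,]$ identifies $Z$ with $W_0'$, it is also equivalent to (4). Clearly (2) and (3) each imply (3$'$), while (5) implies (5$'$) and (6) implies (6$'$). Four implications remain.

\smallskip
(3$'$) $\Longrightarrow$ \eqref{eq:star}. For $\xi\in C_c(D)$ and $g\in Z$, Lemma~\ref{lem:dual}(c) gives
\[
\abs{(\xi\mid g)}=\abs{[P\xi\mid g]}\le C\norm\xi_X\norm g_Z.
\]
Now apply \eqref{eq:holder}.

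\smallskip
\eqref{eq:star} $\Longrightarrow$ (2), (3). For $\xi\in X$, the antilinear functional $g\mapsto(\xi\mid g)$ is continuous on $Z_0$. So it equals $[f\mid\cdot\,]$ for some $f\in W$ with $\norm f_W\le C\norm\xi_X$. Taking $g=K_w$ shows that $f=P\xi$. Thus $P\colon X\to W$ is continuous, and $P(X_0)\subseteq W_0$ by Lemma~\ref{lem:dual}(c). By Lemma~\ref{lem:Q} and the density of $\Dc$ in $Z_0$,
\begin{equation}\label{eq:PQ}
[PQf\mid g]=(Qf\mid g)=[f\mid g]\qquad(f\in W,\ g\in Z_0).
\end{equation}
Hence $PQ=I$. As $Q(W_0)\subseteq X_0$, both (2) and (3) follow.

\smallskip
\eqref{eq:star} $\Longrightarrow$ (5), (6). Take any lattice. By Lemma~\ref{lem:step} and \eqref{eq:star},
\[
\norm{Sg}_{\ell^{p',q'}}\le C\norm{g^\sharp}_Y\le C\norm g_Y\le C\norm g_Z\qquad(g\in Z).
\]
So, for $\alpha\in\ell^{p,q}$, there is $f\in W$ with $\norm f_W\le C\norm\alpha_{\ell^{p,q}}$ and $[f\mid g]=\langle\alpha\mid Sg\rangle$ for all $g\in Z_0$. Taking $g=K_w$ shows that $f(w)=\Psi\alpha(w)$, and that the sum of the moduli of the terms is at most $C\norm\alpha_{\ell^{p,q}}\norm{K_w}_Z$. This bound is locally bounded in $w$ and the terms are holomorphic. By the mean value inequality, the series therefore converges normally on compact sets. Hence the lattice is good, and $\Psi(\ell^{p,q}_0)\subseteq W_0$ because $K_w\in W_0$.

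For surjectivity, consider the transpose $(J^*\xi)_{j,k}=a_k^{-1}\int_{U_{j,k}}\xi\,\dd\mu$ of $J$. It is continuous from $X$ to $\ell^{p,q}$. It maps $C_c(D)$ to finitely supported families, hence $X_0$ into $\ell^{p,q}_0$. For $f\in W$ and $g\in Z_0$, \eqref{eq:PQ} gives
\[
[f-\Psi J^*Qf\mid g]=(Qf\mid g)-\langle J^*Qf\mid Sg\rangle=(Qf\mid g-g^\sharp).
\]
If $R\delta\le1$, then \eqref{eq:osc} and \eqref{eq:star} bound the right-hand side by $C'R\delta\norm f_W\norm g_Z$, where $C'$ does \emph{not} depend on the lattice. Once $R\delta$ is small, $\Psi J^*Q$ is therefore invertible on $W$ and on $W_0$. Then $J^*Q(\Psi J^*Q)^{-1}$ is a right inverse of $\Psi$ in both cases.

\smallskip
(5$'$) or (6$'$) $\Longrightarrow$ \eqref{eq:star}. Put $M=M_2$ and $Y_\infty=L^{\infty,\infty}_{\vt-(\vb+\vd)/p'}$, so that $Z\subseteq Y_\infty$ by (B2). Among the $(\delta,4)$-lattices provided by the hypothesis, choose one so fine that $4\delta\le1$ and $\varepsilon M$ has norm at most $1/2$ on both $Y$ and $Y_\infty$, where $\varepsilon=4C_1\delta$ and $C_1$ is the constant in \eqref{eq:osc} for $\kappa=1$.

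Let $g\in Z$. For finitely supported $\alpha$, Lemma~\ref{lem:dual}(b) gives
\[
\abs{\langle\alpha\mid Sg\rangle}=\abs{[\Psi\alpha\mid g]}\le C\norm\alpha_{\ell^{p,q}}\norm g_Z .
\]
Hence $\norm{g^\sharp}_Y\le C\norm{Sg}_{\ell^{p',q'}}\le C\norm g_Z$. By \eqref{eq:osc}, $\abs g\le\abs{g^\sharp}+\varepsilon M\abs g$. Iterating,
\[
\abs g\le\sum_{i<N}(\varepsilon M)^i\abs{g^\sharp}+(\varepsilon M)^N\abs g .
\]
The last term tends to $0$ in $Y_\infty$, hence almost everywhere. Therefore $\norm g_Y\le2\norm{g^\sharp}_Y\le C\norm g_Z$.
\end{proof}

\section{Continuity of $P_{\vs'}$ on $L^{p,q}_{\vs}$}\label{sec:4}

Applying Theorem~\ref{teo:main} to both triples of indices gives \cite[Corollary 4.7]{CP2}. The statement has two versions, the second being indicated by ``resp.''

\begin{cor}\label{cor:main}
Under the assumptions \eqref{eq:hyp}, the conditions below are equivalent:
\begin{enumerate}
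\item[(1)] $A^{p,q}_{\vs,0}=W_0$ (resp.\ $A^{p,q}_{\vs}=W$), and $A^{p',q'}_{\vt}=Z$;
\item[(2)] $P$ extends to a continuous map $X_0\to X$, and $\vs\succ\vz$ (resp.\ $\vs\geq\vz$);
\item[(3)] $P$ is a continuous projector of $X_0$ onto $A^{p,q}_{\vs,0}$ (resp.\ of $X$ onto $A^{p,q}_{\vs}$), and of $Y$ onto $A^{p',q'}_{\vt}$;
\item[(4)] $\vs\succ\frac1{2q}\vm$ (resp.\ the same, with $\vs\geq\vz$ allowed if $q=\infty$), and $(\,\cdot\mid\cdot\,)$ induces an antilinear isomorphism of $A^{p',q'}_{\vt}$ onto $V'$, where $V=A^{p,q}_{\vs,0}$ (resp.\ the $K_w$ lie in $A^{p,q}_{\vs}$ and $V$ is their closed span there);
\item[(4$'$)] condition \textup{(4)} holds with $V$ replaced by the closed subspace $W_0\cap A^{p,q}_{\vs}$ of $A^{p,q}_{\vs}$;
\item[(5)] strong property $(L')_0$ (resp.\ $(L')$) holds for $(p,q,\vs)$, and strong property $(L')$ holds for $(p',q',\vt)$;
\item[(6)] weak property $(L)_0$ (resp.\ $(L)$) holds for $(p,q,\vs)$.
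\end{enumerate}
\end{cor}

\begin{proof}
Let (H) be the statement that $A^{p,q}_{\vs}=W$ and $A^{p',q'}_{\vt}=Z$. We show that each condition is equivalent to (H) in the second version, and to (H) together with $\vs\succ\vz$ in the first.

Assume (H). By (B3), $\vs$ satisfies the restrictions of the second version. If $\vs\succ\vz$, then (B3) gives $\vs\succ\frac1{2q}\vm$ and $\Dc\subseteq A^{p,q}_{\vs,0}\subseteq W_0$, so that $A^{p,q}_{\vs,0}=W_0$. By Lemma~\ref{lem:dual}(a) and density, the forms $(\,\cdot\mid\cdot\,)$ and $[\,\cdot\mid\cdot\,]$ agree on $W_0\times Z$ and on $W\times Z_0$. Lemma~\ref{lem:dual}(b) then shows that $P$ is the identity on $W$ and on $Z$. With the Hahn--Banach theorem, it also shows that the $K_w$ span a dense subspace of $W_0$. So $V=W_0$ in every case, and all the conditions follow from Theorem~\ref{teo:main}.

Conversely, each condition of the first version forces $\vs\succ\vz$, either explicitly or because it makes $A^{p,q}_{\vs,0}$ non-zero. It remains to derive (H). Since $(P\xi\mid\xi')=(\xi\mid P\xi')$ on $C_c(D)$, formula \eqref{eq:holder} shows that the two estimates
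\begin{equation}\label{eq:two}
\norm{P\xi}_X\le C\norm\xi_X,\qquad\norm{P\xi}_Y\le C\norm\xi_Y\qquad(\xi\in C_c(D))
\end{equation}
are equivalent. By (B3), they imply condition (3$'$) of the theorem for both triples, and hence (H). So it suffices to obtain one of them.

Conditions (2) and (3) contain the first estimate. Under (1), $P$ maps $X_0$ continuously into $W_0\subseteq A^{p,q}_{\vs}$, which gives the first estimate again. Condition (5) implies (6). By (B3), condition (6) implies (5$'$) or (6$'$) of the theorem. Then $P\colon X_0\to W_0$ is continuous, and $W_0=\Psi(\ell^{p,q}_0)\subseteq A^{p,q}_{\vs}$ for a sufficiently fine lattice as in (6). We conclude as for (1).

Finally, assume (4) or (4$'$). We claim that $\Dc\subseteq V$. This follows from (B3), except when $V$ is the closed span of the $K_w$. In that case $\norm{K_w}_X=C\Delta_\Omega^{\vs+\vs'-(\vb+\vd)/p}(\rho(w))$ by homogeneity. Moreover, $w\mapsto K_w$ is continuous into $V$, by Lemma~\ref{lem:step}(c) in the variable $w$ and Minkowski's inequality. For $f\in\Dc$, the integral $\int_DQf(w)K_w\,\dd\mu(w)$ therefore converges in $V$. Pairing it with $\Dc$ and using Lemma~\ref{lem:Q} shows that it equals $f$. This proves the claim.

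Now let $\xi\in C_c(D)$. The functional $(\,\cdot\mid\xi)$ on $V$ equals $(\,\cdot\mid g)$ for some $g\in A^{p',q'}_{\vt}$ with $\norm g_Y\le C\norm\xi_Y$. By Lemma~\ref{lem:dual}, with the triples exchanged in part (c),
\[
[f\mid P\xi]=(f\mid\xi)=(f\mid g)=[f\mid g]\qquad(f\in\Dc).
\]
Thus $P\xi=g$, which gives the second estimate in \eqref{eq:two}.
\end{proof}

\end{document}
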